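\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,a4wide}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sK}{\mathsf K}
\newcommand{\sB}{\mathsf B}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Completeness of the Bethe ansatz for the open XXZ chain]{Twisted primitive elements and completeness of the Bethe ansatz for the open XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
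\begin{abstract}
We prove the conjecture of Nepomechie and Ravanini on the open XXZ chain with non-diagonal boundaries, and its extension to arbitrary spin by Frappat, Nepomechie and Ragoucy: under Nepomechie's constraint, two systems of Bethe equations together give every eigenvalue of the transfer matrix. The result holds for all boundary parameters satisfying the constraint, and it includes the homogeneous chain. Nested products of eigenfunctions of twisted primitive elements in $\U_q(\mathfrak{sl}_2)$ span an invariant subspace. We show that the first system describes this subspace and the second one the quotient, and that every regular solution of either system gives an eigenvalue. The same basis provides a cyclic vector for the homogeneous chain. Consequently, the joint eigenspaces are one-dimensional under explicit conditions on the parameters. As an application, we obtain completeness of the Bethe equations for the open asymmetric simple exclusion process.
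\end{abstract}
\maketitle

\section{Introduction}
The Bethe ansatz replaces the diagonalization of a commuting family of transfer matrices $t(u)$ by a problem about polynomials. One looks for a function $\Lambda$ and a polynomial $Q$ that solve a $q$-difference equation
\[
\Lambda(u)Q(u)=A(u)Q(u/q)+A(1/qu)Q(qu),
\]
called the T-Q equation. The zeros of $Q$ then satisfy the Bethe equations, and $\Lambda$ should be an eigenvalue of $t$. The ansatz is complete if every eigenvalue is found in this way. For the periodic XXX chain, a strong form of completeness is due to Mukhin, Tarasov and Varchenko \cite{MTV}.

For Sklyanin's open XXZ chain \cite{Skl} with non-diagonal boundary terms, the magnetization is not conserved. Nepomechie \cite{Nep} and Cao, Lin, Shi and Wang \cite{CLSW} discovered that a T-Q equation still exists if the boundary parameters satisfy one constraint. This constraint involves an integer $M$, which is the degree of $Q$. When $M$ is smaller than the length $L$ of the spin-$\frac12$ chain, the equation misses part of the spectrum. On the basis of numerical computations, Nepomechie and Ravanini \cite{NR} conjectured that a second T-Q equation, with $L-1-M$ roots, supplies all the missing eigenvalues. See also \cite{YNZ}. Frappat, Nepomechie and Ragoucy \cite{FNR} extended the two equations and the numerical evidence to arbitrary spin. The conjecture underlies the Bethe ansatz for the open exclusion process \cite{dGE05,dGE08,ZW}, and it is used in the study of correlation functions \cite{NT}.

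The closest result we know is by Kitanine, Maillet and Niccoli \cite{KMN}, who treat spin $\frac12$ with generic inhomogeneities by separation of variables. They prove completeness of a T-Q equation with an additional term, of the kind introduced in \cite{CYSW}. They also prove completeness of the ordinary equation for $M=L$, where a second equation is not needed. For $M<L$ and spin $\frac12$, it is known that the constraint produces an invariant subspace \cite{BK,dGN,ZKP}. Bethe vectors and Q-operators have been constructed as well \cite{CLSW,CGJS,LP}. To our knowledge, the conjecture itself has remained open. Here we prove it for all spins, all $M$ and all inhomogeneities (Theorem \ref{thm:main}). We also prove an analogue for the homogeneous open chain of the theorem of \cite{MTV} on simplicity of the spectrum (Theorem \ref{thm:cyclic}).

Our starting point is the method of Groenevelt and Wagenaar \cite{GW} for multivariate rational functions of $q$-Racah type, which builds on \cite{Koo,KV}. They turn a generalized eigenvalue problem (GEVP) into an eigenvalue problem for a twisted primitive element. On a tensor product, its solutions are nested products labelled by a height function. Dynamical difference equations then show that certain other operators move the height by at most one step. We apply this method to the transfer matrix. The final height takes over the role of the magnetization, and the constraint says that one particular step is forbidden. The second ingredient is that the two T-Q operators are adjoint to each other. A Fredholm alternative then forces one of them to have a polynomial solution.

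The paper is organized as follows. Section \ref{sec:alt} contains this alternative and two further lemmas about functional equations. In section \ref{sec:alg} we introduce the transfer matrix and determine how it acts on the nested basis. Completeness is proved in section \ref{sec:complete}, and the cyclic vector is constructed in section \ref{sec:cyclic}. The last section deals with the exclusion process.

\subsection{Preliminaries \& notations}
Let $q\in\C^\times$ not be a root of unity, and fix $q^{1/2}$. We write
\[
[u]=u-u^{-1},\qquad \{u\}=u+u^{-1},\qquad (a;q)_k=\prod_{j=0}^{k-1}(1-aq^j),
\]
and $1/qu$ stands for $1/(qu)$. Put $x=x(u)=\{qu^2\}$, so that $x(u)-x(v)=[quv][u/v]$. The ring $\cP=\C[x]$ consists of the even Laurent polynomials in $u$ that are invariant under $u\mapsto 1/qu$. Degrees always refer to $x$.

The chain has $L$ sites of spin $n/2$, where $n\geq1$, and we put $N=nL$. It depends on inhomogeneities $\xi_1,\dots,\xi_L\in\C^\times$ and on boundary parameters $\mu_\pm,\nu_\pm,\theta_\pm\in\C^\times$. It is \emph{homogeneous} if all $\xi_j=1$. With $\chi=\theta_-/\theta_+$, Nepomechie's constraint reads
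\begin{equation}\label{eq:C}
\chi=\mu_-\nu_-\mu_+\nu_+\,q^{2M+1-N},\qquad M\in\Z .
\end{equation}
We put $\wt M=N-1-M$ and
\[
d_M=\#\big\{\vec y\in\{0,\dots,n\}^L: |\vec y|\leq M\big\},\qquad |\vec y|=y_1+\dots+y_L .
\]
Then $d_M+d_{\wt M}=(n+1)^L$. For $n=1$ we have $d_M=\sum_{m\leq M}\binom Lm$.

\section{An alternative for the two T-Q equations}\label{sec:alt}
Define
\[
A(u)=\frac{[q^2u^2]}{[qu^2]}\,[u/\mu_-][u/\nu_-][u/\mu_+][u/\nu_+]\prod_{j=1}^L[q^{\frac{n+1}2}u\xi_j][q^{\frac{n+1}2}u/\xi_j],
\]
and let $\wt A$ be obtained from $A$ by inverting $\mu_\pm$ and $\nu_\pm$. The two functions agree at $u=1$ and $u=\mathrm i$, and
\[
\Gamma(u):=A(u)A(1/u)=\wt A(u)\wt A(1/u).
\]
Let $\cE$ be the set of all $\Lambda\in\cP$ with
\[
\Lambda=\{\chi\}x^{L+2}+\text{lower order terms},\qquad \Lambda(1)=A(1),\qquad \Lambda(\mathrm i)=A(\mathrm i).
\]
If we fix $\Lambda_0\in\cE$, its elements are
\begin{equation}\label{eq:R}
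\Lambda=\Lambda_0+\Pi_0R,\qquad \Pi_0=[u^2][q^2u^2]=x^2-\{q\}^2,\qquad R\in\cP,\quad \deg R\leq L-1.
\end{equation}
For $\Lambda\in\cE$ we define
\[
(D_\Lambda f)(u)=\Lambda(u)f(u)-A(u)f(u/q)-A(1/qu)f(qu),
\]
and we define $\wt D_\Lambda$ in the same way from $\wt A$. The two T-Q equations are $D_\Lambda Q=0$ and $\wt D_\Lambda Q=0$, with $0\neq Q\in\cP$. At a zero $u_k$ of $Q$, the first one gives the Bethe equation
\[
A(u_k)Q(u_k/q)+A(1/qu_k)Q(qu_k)=0.
\]
As in \cite{NR,MTV}, we work with the polynomial form, which remains meaningful when roots collide.

For $f\in\cP$, the simple poles of $D_\Lambda f$ at $qu^2=\pm1$ cancel by symmetry. Moreover, $D_\Lambda f$ vanishes at $u^2=\pm1$, since there $A(1/qu)=0$ and $f(u/q)=f(u)$. Hence $D_\Lambda\cP\subset\Pi_0\cP$. If \eqref{eq:C} holds, letting $u\to\infty$ gives, for $k\in\Z$,
\begin{equation}\label{eq:ind}
\begin{split}
D_\Lambda x^{M-k}&=[q^k][\chi q^{-k}]\,x^{M-k+L+2}+\text{lower order terms},\\
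\wt D_\Lambda x^{\wt M-k}&=[q^k][\chi^{-1} q^{-k}]\,x^{\wt M-k+L+2}+\text{lower order terms}.
\end{split}
\end{equation}
So for $\chi^2\notin q^{2\Z}$, solutions of the two equations can only have degree $M$ and $\wt M$ respectively.

\subsection{The alternative}
The \emph{string} of $\xi\in\C^\times$ consists of the points $u_i=\xi q^{i-(n+1)/2}$, $0\leq i\leq n$. Let $J_\Lambda(\xi)$ be the tridiagonal matrix of size $n+1$ whose $i$-th row has the entries $-A(u_i)$, $\Lambda(u_i)$, $-A(1/qu_i)$ in the columns $i-1,i,i+1$. Its leading principal minors satisfy
\begin{equation}\label{eq:minors}
J_i=\Lambda(u_i)J_{i-1}-\Gamma(u_i)J_{i-2},\qquad J_{-1}=1,\quad J_{-2}=0.
\end{equation}
In particular, its determinant does not change if $A$ is replaced by $\wt A$.

\begin{lemma}\label{lem:alt}
Assume \eqref{eq:C} and $\chi^2\notin q^{2\Z}$. Suppose that the zeros of
\[
\Pi=\Pi_0\prod_{j=1}^L\prod_{i=0}^n\big(x-x(\xi_jq^{i-\frac{n+1}2})\big)
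\]
are simple and different from $\pm2$. Let $\Lambda\in\cE$ satisfy $\det J_\Lambda(\xi_j)=0$ for all $j$. Then $D_\Lambda$ or $\wt D_\Lambda$ annihilates a nonzero element of $\cP$.
\end{lemma}
\begin{proof}
Suppose that $D_\Lambda$ is injective on $\cP$. We first show that its image contains $\Pi\cP$, and then that a formal solution of the second equation must terminate.

On the string of $\xi_j$ we have $A(u_0)=A(1/qu_n)=0$. The values of $D_\Lambda f$ on this string are therefore obtained by applying $J_\Lambda(\xi_j)$ to the values of $f$. This matrix has rank at most $n$. So the requirement that $\Pi$ divides $D_\Lambda f$ imposes at most $N$ linear conditions on $f\in\cP$. For $m\geq N$, the polynomials of degree at most $m$ that satisfy them form a space of dimension at least $m+1-N$. Since $\deg\Pi=N+L+2$, the injective map $\Pi^{-1}D_\Lambda$ sends this space into the polynomials of degree at most $m-N$. It is therefore onto, and $\Pi\cP\subset D_\Lambda\cP$.

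Both operators act on the field of formal series $\C((u^{-2}))=\C((x^{-1}))$. On this field we define
\[
\langle f,g\rangle=\text{coefficient of $u^0$ in }\varpi fg,\qquad \varpi(u)=\frac{[qu^2]}{\Pi(u)}.
\]
Cancelling common factors gives
\[
\varpi(u)A(u)=\frac{[u/\mu_-][u/\nu_-][u/\mu_+][u/\nu_+]}{[u^2]\prod_{j=1}^L\prod_{i=1}^{n}[q^{i-\frac{n+1}2}u\xi_j][q^{i-\frac{n+1}2}u/\xi_j]}=\varpi(u/q)\wt A(1/u).
\]
The equality of the outer members also holds with $A$ and $\wt A$ interchanged. The coefficient of $u^0$ is invariant under $u\mapsto qu$, so
\[
\langle D_\Lambda f,g\rangle=\langle f,\wt D_\Lambda g\rangle .
\]
By \eqref{eq:ind}, there is a series $\Phi=x^{\wt M}+\sum_{k\geq1}\Phi_kx^{\wt M-k}$ with $\wt D_\Lambda\Phi=0$. It is orthogonal to $D_\Lambda\cP$, so $\langle \Pi x^r,\Phi\rangle=0$ for all $r\geq0$. Since $dx=[qu^2]\,du^2/u^2$, the number $\langle \Pi x^r,\Phi\rangle$ is the coefficient of $x^{-r-1}$ in $\Phi$. Hence $\Phi\in\cP$.
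\end{proof}

\subsection{The fusion equations}
The conditions $\det J_\Lambda(\xi_j)=0$ have to be refined when inhomogeneities coincide. We call the inhomogeneities \emph{admissible} if
\[
(\xi_j\xi_l^{\pm1})^2\neq q^{2k}\qquad\text{for all $j,l$ and } 0<|k|\leq n+1 .
\]
The homogeneous chain is admissible.

Replacing $\xi$ by $1/\xi$ reverses the order of the rows and of the columns of $J_\Lambda(\xi)$. So its determinant is a rational function of $\eta=\{\xi^2\}$. As a function of $\xi$, it has even order at the points with $\xi^4=1$. At these points the following happens.
\begin{itemize}
\item If $n$ is even, the middle row has at most a simple pole and the other rows are regular. So the determinant is regular.
\item If $n$ is odd, the two middle rows add up to zero, because $A(\xi/q)=0$ and $\Lambda(\xi)=A(\xi)$. So the determinant vanishes.
\end{itemize}
The only other possible poles are at $\xi^4=q^{2k}$ with $0<|k|\leq n$. We define
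\[
\Psi_\Lambda(\eta)=\begin{cases}\det J_\Lambda(\xi)&\text{if $n$ is even},\\ \det J_\Lambda(\xi)/(\eta^2-4)&\text{if $n$ is odd}.\end{cases}
\]
For admissible inhomogeneities, $\Psi_\Lambda$ is regular at each $\eta_j=\{\xi_j^2\}$. The \emph{fusion equations} are
\begin{equation}\label{eq:fusion}
\Psi_\Lambda(\eta)\equiv0\mod \prod_{j=1}^L(\eta-\eta_j).
\end{equation}
These are $L$ equations of degree at most $n+1$ for the $L$ coefficients of $R$ in \eqref{eq:R}. Let $\cA$ be the polynomial ring in these coefficients modulo the equations.

\begin{lemma}\label{lem:dim}
For admissible inhomogeneities, $\cA$ is a complete intersection of dimension $(n+1)^L$ over $\C$. Locally in the parameters, it has a basis in which the multiplication operators are continuous.
\end{lemma}
\begin{proof}
The parts of degree $n+1$ of the equations are obtained by replacing $\det J_\Lambda$ by $\prod_i\Pi_0(u_i)R(u_i)$. By admissibility, $\prod_i\Pi_0(u_i)$ is nonzero at each $\eta_j$, after division by $\eta^2-4$ if $n$ is odd. So a common zero of these parts is a polynomial $R$ for which $\prod_iR(u_i)$ is divisible by $\prod_j(\eta-\eta_j)$.

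Suppose that the value $\eta_j$ occurs $m$ times. If $\xi_j^4\neq1$, then $x$ is injective and unramified on the string of $\xi_j$, so $R$ has at least $m$ zeros on it. If $\xi_j^4=1$, the product has order at least $2m$ in $\xi$, and each zero of $R$ contributes $2$. Again $R$ has at least $m$ zeros. Strings with different $\eta_j$ have no value of $x$ in common. Hence $R$ has $L$ zeros, so $R=0$.

The leading forms are therefore a regular sequence of $L$ forms of degree $n+1$. The quotient by these forms has dimension $(n+1)^L$, and it is the associated graded ring of $\cA$. A monomial basis of this quotient remains a basis for nearby parameters, which gives the last statement.
\end{proof}

We call $Q\in\cP$ \emph{regular} if there is no $j$ such that $Q$ vanishes on the whole string of $\xi_j$. For the homogeneous spin-$\frac12$ chain, this means that $Q(1)\neq0$.

\begin{lemma}\label{lem:regular}
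Let the inhomogeneities be admissible and let $\Lambda\in\cE$. If $D_\Lambda$ or $\wt D_\Lambda$ annihilates a regular polynomial, then $\Lambda$ solves \eqref{eq:fusion}.
\end{lemma}
\begin{proof}
The two cases are alike, so let $D_\Lambda Q=0$. For variable $\xi$,
\[
J_\Lambda(\xi)\big(Q(u_0),\dots,Q(u_n)\big)^{\mathrm T}=\big(A(u_0)Q(u_0/q),0,\dots,0,A(1/qu_n)Q(qu_n)\big)^{\mathrm T}.
\]
The right-hand side contains the factor $\prod_j[\xi\xi_j][\xi/\xi_j]=\prod_j(\eta-\eta_j)$. Let $\eta_j$ occur $m$ times. Some $Q(u_i)$ is nonzero at $\xi=\xi_j$. If $\xi_j^4\neq1$, Cramer's rule shows that the determinant has order at least $m$ there.

Now let $\xi_j^4=1$. For even $n$ we first multiply the middle equation by $[\xi^2]$. Cramer's rule then gives order at least $2m-1$ in $\xi$. For odd $n$ we replace one middle equation by the sum of the two middle equations divided by $[\xi^2]$. The right-hand side still has order at least $2m$: for $n>1$ it is unchanged, and for $n=1$ it has an extra factor $[\xi^2]$. This gives order at least $2m+1$. Since the order is even, \eqref{eq:fusion} follows in both cases.
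\end{proof}

\section{The quantum algebra $\U_q(\mathfrak{sl}_2)$ and the open XXZ chain}\label{sec:alg}
We now define the transfer matrix and check that its eigenvalues satisfy the hypotheses of the previous section. After that, we describe its action on eigenfunctions of twisted primitive elements.

\subsection{The transfer matrix}
The algebra $\U_q(\mathfrak{sl}_2)$ has generators $K^{\pm1},E,F$ with $KE=qEK$, $KF=q^{-1}FK$ and $EF-FE=[K^2]/[q]$. Let $H_n$ be the space of polynomials in $w$ of degree at most $n$, and let $(Sf)(w)=f(qw)$. The algebra acts on $H_n$ by
\[
K=q^{n/2}S^{-1},\qquad [q]E=w^{-1}(S-S^{-1}),\qquad [q]F=w(q^nS^{-1}-q^{-n}S).
\]
The Lax operator and the reflection matrix are
\[
\cL(u)=\begin{pmatrix}[q^{1/2}uK^{-1}]&[q]E\\ {[q]}F&[q^{1/2}uK]\end{pmatrix},\qquad
\sK(u)=\begin{pmatrix}u\{\mu\nu\}-u^{-1}\{\mu/\nu\}&\theta[u^2]\\-\theta^{-1}[u^2]&u^{-1}\{\mu\nu\}-u\{\mu/\nu\}\end{pmatrix}.
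\]
From the value of the Casimir element on $H_n$ we get
\begin{equation}\label{eq:unit}
\cL(u)\cL(1/u)=\rho(u):=\{q^{n+1}\}-\{u^2\}.
\end{equation}
Write $\sK_\pm$ for $\sK$ with parameters $\mu_\pm,\nu_\pm,\theta_\pm$. Let $\cH=H_n^{\otimes L}$, and let $\cL_j$ act on $\C^2$ and the $j$-th factor. We define
\begin{align*}
U(u)&=\cL_L(u\xi_L)\cdots\cL_1(u\xi_1)\,\sK_-(u)\,\cL_1(u/\xi_1)\cdots\cL_L(u/\xi_L),\\
t(u)&=\operatorname{tr}_{\C^2}\sK_+(1/qu)U(u).
\end{align*}
These definitions, and that of $A$, also make sense if the spin varies from site to site. We use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item For spin $\frac12$, the operators $t(u)$ commute, $t(1/qu)=t(u)$, and $t(\xi_j)t(\xi_j/q)=\Gamma(\xi_j)$ for all $j$. See \cite{Skl,CYSW,KMN}.
\item If $\xi'=\xi q^{(n+1)/2}$, then $H_n\otimes H_1$ has a subquotient $H_{n+1}$ on which $\cL_1(u/\xi)\cL_2(u/\xi')$ acts as $[qu/\xi']\,\cL(u/\hat\xi)$, where $\hat\xi=q^{1/2}\xi$. This is the fusion of evaluation modules, see \cite[\S4]{CP}.
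\end{enumerate}
By \eqref{eq:unit}, on the same subquotient $\cL_2(u\xi')\cL_1(u\xi)$ acts as $[u\xi']\,\cL(u\hat\xi)$. An \emph{eigenvalue} of $t$ will always mean a joint eigenvalue $\Lambda(u)$.

\begin{proposition}\label{prop:t}
The operators $t(u)$ commute, and $t=\Lambda_0+\Pi_0\mathbf R$ for an operator-valued polynomial $\mathbf R$ in $x$ of degree at most $L-1$. For generic inhomogeneities, $\det J_t(\xi_j)=0$ for all $j$.
\end{proposition}
\begin{proof}
Every chain arises from a spin-$\frac12$ chain by repeatedly merging two sites as in (F2). Denote the objects of the merged chain by a hat. On the subquotient,
\[
t=g\hat t,\qquad A=g\hat A,\qquad g(u)=[u\xi'][qu/\xi']=x(u)-x(\xi'/q).
\]
So commutativity and the symmetry $u\mapsto1/qu$ follow from (F1).

We have $\cL(-u)=-\sigma^z\cL(u)\sigma^z$, and likewise for $\sK$. Hence $t$ is even. As $u\to\infty$, the leading terms of $\cL$ are diagonal and those of $\sK_\pm$ are off-diagonal, which gives $t=\{\chi\}x^{L+2}+\cdots$. Finally, $\sK(1)=[\mu][\nu]$ and $\sK(\mathrm i)=\mathrm i\{\mu\}\{\nu\}\sigma^z$. Together with \eqref{eq:unit}, this gives $t(1)=A(1)$ and $t(\mathrm i)=A(\mathrm i)$.

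For spin $\frac12$ the determinant identities are contained in (F1), so we must show that they survive merging. For the sites that are not merged, the determinant only changes by nonzero values of $g$. Let $u_0,\dots,u_n$ be the string of $\xi$, let $u_{n+1}=qu_n$, and keep $v=\xi'/q$ variable. In the notation \eqref{eq:minors}, the identities for the two sites are $t(u_n)J_{n-1}=\Gamma(u_n)J_{n-2}$ and $t(v)t(qv)=\Gamma(qv)$. Hence
\[
\big(t(v)-t(u_n)\big)t(qv)J_{n-1}=\Gamma(qv)J_{n-1}-\Gamma(u_n)t(qv)J_{n-2}.
\]
Here $A(u)$ is $[quu_n][u/v]$ times a function that tends to $\hat A(u)$ as $v\to u_n$. Divide by $x(v)-x(u_n)$, let $v\to u_n$, and pass to the subquotient. The result is
\[
\hat t(u_n)t(u_{n+1})J_{n-1}=g(u_{n+1})\hat\Gamma(u_{n+1})J_{n-1}+g(u_{n-1})\hat\Gamma(u_n)t(u_{n+1})J_{n-2}.
\]
Since $J_i=g(u_0)\cdots g(u_i)\hat J_i$, this says that $\hat J_{n+1}=0$.
\end{proof}

For the homogeneous spin-$\frac12$ chain with $\mu_\pm^2,\nu_\pm^2\neq1$, differentiation gives the XXZ Hamiltonian. In the basis $(w,1)$ of $H_1$,
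\begin{equation}\label{eq:H}
\frac{[q]}2\frac{t'(1)}{t(1)}=\sum_{j=1}^{L-1}\Big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\frac{\{q\}}2\sigma^z_j\sigma^z_{j+1}\Big)+(b_-)_1-(b_+)_L+\frac{L\{q\}}2+\frac{[q]^2}{2\{q\}},
\end{equation}
where
\[
b_\pm=\frac{[q]}{2[\mu_\pm][\nu_\pm]}\Big(\{\mu_\pm\}\{\nu_\pm\}\sigma^z+4\theta_\pm\sigma^+-4\theta_\pm^{-1}\sigma^-\Big).
\]

\subsection{Twisted primitive elements and their eigenfunctions}
Put $\theta=\theta_-$ and consider one site with inhomogeneity $\xi$. For a \emph{height} $h$ with $h^2\notin q^{2\Z}$ and for $0\leq y\leq n$, we define
\[
k_y(h)=(hq^{1-\frac n2}z;q^2)_y\,(h^{-1}q^{1-\frac n2}z;q^2)_{n-y}\in H_n,\qquad z=\theta\xi q^{-1/2}w,\qquad h'=hq^{2y-n}.
\]
This is the generating function of the $q$-Krawtchouk polynomials, in the form used in \cite{Ros}. Comparing factors, we see that
\begin{equation}\label{eq:g}
\frac{Sk_y(h)}{(1-h'q^{\frac n2}z)(1-q^{\frac n2}z/h')}=\frac{S^{-1}k_y(h)}{(1-hq^{-\frac n2}z)(1-q^{-\frac n2}z/h)}.
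\end{equation}
After clearing denominators, this is the GEVP
\[
\Big([q]\big(\theta\xi q^{-\frac12}F-(\theta\xi)^{-1}q^{\frac12}E\big)+\{h\}K^{-1}\Big)k_y(h)=\{h'\}Kk_y(h).
\]
Following \cite{GW}, we multiply by $K^{-1}$. Then $k_y(h)$ is an eigenfunction of
\[
X_h=[q]\big(\theta\xi q^{\frac12}FK^{-1}-(\theta\xi)^{-1}q^{-\frac12}EK^{-1}\big)+\{h\}K^{-2},
\]
which is a twisted primitive element up to a constant. The eigenvalues $\{h'\}$ are distinct, so the $k_y(h)$ form a basis of $H_n$.

In the auxiliary space $\C^2$ we write $|\alpha\rangle=(-\alpha,1)^{\mathrm T}$ and $\langle\beta|=(1,\beta)$, so that $\langle\beta|\alpha\rangle=\beta-\alpha$. The corresponding eigenvectors are
\[
e_\pm(h,u)=|\theta h^{\pm1}u\rangle .
\]
The next lemma gives the dynamical difference equations that we need. It is a trigonometric form of Baxter's vertex-face relation \cite{Bax}.

\begin{lemma}\label{lem:dyn}
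Let $v=q^{1/2}u/\xi$ and $\epsilon=\pm1$. Then
\[
\cL(u/\xi)\,e_\epsilon(h',u)\otimes k_y(h)=\sum_{\delta=\pm1}W^y_{\delta\epsilon}(u)\,e_\delta(h,u)\otimes k_{y+(\epsilon-\delta)/2}(hq^\delta),
\]
where
\begin{align*}
W^y_{++}&=[vq^{y-\frac n2}]\frac{[hq^{y-n}]}{[h]},& W^y_{+-}&=[q^y]\frac{[hq^{y-\frac n2}/v]}{[h]},\\
W^y_{-+}&=[q^{n-y}]\frac{[vhq^{y-\frac n2}]}{[h]},& W^y_{--}&=[vq^{\frac n2-y}]\frac{[hq^{y}]}{[h]}.
\end{align*}
\end{lemma}
\begin{proof}
By the definition of the representation, $w\langle\beta|\cL(u/\xi)|\alpha\rangle$ equals
\[
(1-\beta q^{-\frac n2}w/v)(1-\alpha vq^{-\frac n2}w)S-(1-\beta vq^{\frac n2}w)(1-\alpha q^{\frac n2}w/v)S^{-1}.
\]
Take $\alpha=\theta(h')^\epsilon u$ and $\beta=\theta h^{-\delta}u$, and apply this operator to $k_y(h)$. If $\varphi$ is the common value in \eqref{eq:g}, both terms contain the factor
\[
\varphi\cdot(1-h^{-\delta}q^{-\frac n2}z)(1-(h')^\epsilon q^{\frac n2}z)=k_{y+(\epsilon-\delta)/2}(hq^\delta).
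\]
What remains is
\begin{multline*}
(1-(h')^\epsilon v^2q^{-\frac n2}z)(1-(h')^{-\epsilon}q^{\frac n2}z)-(1-h^{-\delta}v^2q^{\frac n2}z)(1-h^\delta q^{-\frac n2}z)\\
=\theta uw\big(\{vh^{-\delta}q^{\frac n2}\}-\{v(h')^\epsilon q^{-\frac n2}\}\big).
\end{multline*}
The covector $\langle\beta|$ annihilates $e_{-\delta}(h,u)$ and takes the value $\theta u[h^{-\delta}]$ on $e_\delta(h,u)$. Dividing by this value and using $\{ab\}-\{a/b\}=[a][b]$ gives the four coefficients. Those that would multiply $k_{-1}$ or $k_{n+1}$ are zero.
\end{proof}

So $\cL(u/\xi)$ splits into blocks of size at most two. For $0\leq y<n$, the determinant of the block is
\begin{equation}\label{eq:detW}
W^y_{++}W^{y+1}_{--}-W^y_{-+}W^{y+1}_{+-}=-\frac{[hq^{2y+1-n}]}{[h]}\,\rho(u/\xi).
\end{equation}
For the reflection matrix, direct multiplication gives
\begin{align}
\langle\sigma/u|\sK(u)|\sigma u\rangle&=\theta^{-1}[u^2]\big(\sigma-\theta\mu\nu\big)\big(\sigma-\theta(\mu\nu)^{-1}\big),\label{eq:K1}\\
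\sK(u)\,|\theta(\mu\nu)^{\pm1}u\rangle&=u[u\mu^{\pm1}][u\nu^{\pm1}]\,|\theta(\mu\nu)^{\pm1}/u\rangle.\label{eq:K2}
\end{align}

\subsection{Nested eigenfunctions and the invariant subspace}
Assume that $(\mu_-\nu_-)^2\notin q^{2\Z}$. We define
\[
k_{\vec y}=k_{y_1}(h_0)\otimes k_{y_2}(h_1)\otimes\dots\otimes k_{y_L}(h_{L-1}),\qquad h_0=\mu_-\nu_-,\quad h_j=h_{j-1}q^{2y_j-n},
\]
where the $j$-th factor is taken with $\xi=\xi_j$. These vectors form a basis of $\cH$. They are the nested eigenfunctions of \cite{KV,GW}, which come from the co-ideal property $\Delta(X_h)=1\otimes(X_h-\{h\}K^{-2})+X_h\otimes K^{-2}$.

Let $\cH_m$ be the span of the $k_{\vec y}$ with $|\vec y|=m$. These vectors have final height $h(m)=\mu_-\nu_-q^{2m-N}$. We put $\cH_{\leq M}=\bigoplus_{m\leq M}\cH_m$, a space of dimension $d_M$.

\begin{proposition}\label{prop:tri}
There are operators $\mathsf A(u),\mathsf D(u)\colon\cH_m\to\cH_m$, $\sB(u)\colon\cH_m\to\cH_{m+1}$ and $\mathsf C(u)\colon\cH_m\to\cH_{m-1}$ such that, for $f\in\cH_m$ and $h=h(m)$,
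\begin{align*}
U(u)\,e_+(h,u)\otimes f&=e_+(h,1/u)\otimes\mathsf A(u)f+e_-(hq^2,1/u)\otimes\sB(u)f,\\
U(u)\,e_-(h,u)\otimes f&=e_+(hq^{-2},1/u)\otimes\mathsf C(u)f+e_-(h,1/u)\otimes\mathsf D(u)f.
\end{align*}
The transfer matrix maps $\cH_m$ into $\cH_{m-1}\oplus\cH_m\oplus\cH_{m+1}$. Its component in $\cH_{m+1}$ is
\begin{equation}\label{eq:raise}
\frac{[q^2u^2]}{q^2h^2[h]\chi u}\,\big(\chi-qh\mu_+\nu_+\big)\big(\chi-qh(\mu_+\nu_+)^{-1}\big)\,\sB(u).
\end{equation}
In particular, $\cH_{\leq M}$ is invariant under $t$ if \eqref{eq:C} holds.
\end{proposition}
\begin{proof}
The space $\C^2\otimes\cH$ has two nested bases that depend on $u$. In the first one the auxiliary space comes last. Its elements are $e_\epsilon(h_L,u)\otimes k_{\vec y}$, with final height $h_Lq^\epsilon$. In the second one the auxiliary space comes first. Its elements are $e_\delta(h_0,u)$ tensored with a nested product that starts at height $h_0q^\delta$.

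Apply Lemma \ref{lem:dyn} to the sites $L,\dots,1$. It shows that $T(u)=\cL_1(u/\xi_1)\cdots\cL_L(u/\xi_L)$ maps a vector of the first basis to a combination of vectors of the second basis with the same final height. By \eqref{eq:K2}, $\sK_-(u)$ maps each vector of the second basis to a multiple of the corresponding vector at $1/u$. By \eqref{eq:unit}, $U(u)$ is a scalar multiple of $T(1/u)^{-1}\sK_-(u)T(u)$. So $U(u)$ preserves the final height, which gives the two formulas.

Now compute the trace in the basis $e_\pm(h,u)$. The only term in $\cH_{m+1}$ is
\[
\frac{\langle\theta u/h|\,\sK_+(1/qu)\,|\theta/(hq^2u)\rangle}{-\theta u[h]}\,\sB(u)f.
\]
Formula \eqref{eq:K1} for $\sK_+$, with $u$ replaced by $1/qu$ and $\sigma=\theta_-/(qh)$, turns this into \eqref{eq:raise}.
\end{proof}

\begin{remark}
For spin $\frac12$, the block tridiagonal structure and the invariant subspace are known in several forms \cite{BK,dGN,ZKP}. The operators $\mathsf A,\sB,\mathsf C,\mathsf D$ are gauge transformed generators as in \cite{CLSW}.
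\end{remark}

\section{Completeness of the Bethe ansatz}\label{sec:complete}
Lemma \ref{lem:alt} does not say which T-Q equation belongs to a given eigenvalue. We decide this by removing the sites one at a time, which the nested structure allows us to do.

\begin{proposition}\label{prop:generic}
Let $\chi^2,(\mu_-\nu_-)^2\notin q^{2\Z}$. For inhomogeneities in a nonempty Zariski open set, the following holds.
\begin{enumerate}[label=(\alph*)]
\item The transfer matrix has $(n+1)^L$ different eigenvalues.
\item Assume \eqref{eq:C}. Then $\wt D_\Lambda$ is injective on $\cP$ for each eigenvalue $\Lambda$ on $\cH_{\leq M}$, and $D_\Lambda$ is injective on $\cP$ for each eigenvalue $\Lambda$ on $\cH/\cH_{\leq M}$.
\item Assume \eqref{eq:C}. If $\Lambda$ is an eigenvalue, every nonzero element of $\cP$ annihilated by $D_\Lambda$ or $\wt D_\Lambda$ is regular.
\end{enumerate}
\end{proposition}
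\begin{proof}
All three conditions are Zariski open. Indeed, the degree of a solution is fixed by \eqref{eq:ind}. So a failure of (b) or (c) means that polynomial equations for an eigenvector and a solution have a common zero in a product of projective spaces. It is therefore enough to find one point where the conditions hold.

We use induction on $L$, for all $M\in\Z$ at once. For $L=0$ we have $\cH=\C$ and $\wt M=-1-M$. Here (b) holds because a polynomial cannot have negative degree, and (a) and (c) are trivial.

Let $L\geq1$, and denote objects of the first $L-1$ sites by a prime. We let $\xi_L\to\infty$. With $G=\operatorname{diag}(K^{-1},K)$,
\[
\xi_L^{-1}\cL(u\xi_L)\to q^{1/2}u\,G,\qquad \xi_L^{-1}\cL(u/\xi_L)\to-q^{-1/2}u^{-1}G^{-1}.
\]
Hence $-\xi_L^{-2}t$ converges. On $\cH'\otimes w^{n-y}$, the limit is the transfer matrix $t'_y$ of the shorter chain with $\theta_+$ replaced by $q^{2y-n}\theta_+$. Under \eqref{eq:C}, this chain satisfies the constraint with $(M,\wt M)$ replaced by $(M-y,\wt M-n+y)$. Also, $-\xi_L^{-2}A\to A'$ and $-\xi_L^{-2}\wt A\to\wt A'$. We fix $\xi_1,\dots,\xi_{L-1}$ such that the proposition holds for $t'_0,\dots,t'_n$.

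The leading coefficients $\{\chi q^{n-2y}\}$ of the $t'_y$ are distinct. So the limit has $(n+1)^L$ different eigenvalues, and (a) holds for large $\xi_L$.

For $0\leq r\leq n$, the span of $k_0(h),\dots,k_r(h)$ consists of all multiples of $(h^{-1}q^{1-n/2}z;q^2)_{n-r}$ in $H_n$. As $\xi_L\to\infty$, it tends to the span of $w^n,\dots,w^{n-r}$. Consequently,
\[
\cH_{\leq M}\to\bigoplus_{y=0}^n\cH'_{\leq M-y}\otimes w^{n-y}.
\]
Suppose that (b) or (c) fails along a sequence $\xi_L\to\infty$, for an eigenvalue $\Lambda$ and a polynomial $Q$. We normalize $Q$ and pass to a subsequence. Then $Q$ tends to a nonzero polynomial $Q'$, and $-\xi_L^{-2}\Lambda$ tends to an eigenvalue of some $t'_y$. These limits solve the corresponding T-Q equation of the shorter chain. If $\Lambda$ occurs on $\cH_{\leq M}$, its limit occurs on $\cH'_{\leq M-y}$, and likewise for the quotients. So a failure of (b) contradicts the induction hypothesis.

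By induction $Q'$ is regular, so a failure of (c) means that $Q$ vanishes on the string of $\xi_L$. Then $n+1$ zeros of $Q$ tend to infinity. This is impossible, because $\deg Q-\deg Q'$ is $y$ or $n-y$.
\end{proof}

Our first consequence does not require the constraint.

\begin{proposition}\label{prop:spec}
For admissible inhomogeneities, the coefficients of $\mathbf R$ make $\cH$ an $\cA$-module. The eigenvalues of $t$ are precisely the solutions of \eqref{eq:fusion} in $\cE$. The dimension of a generalized eigenspace is the multiplicity of the solution.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:t}, $t$ satisfies \eqref{eq:fusion} for generic inhomogeneities. By continuity it does so for all admissible ones. On a dense set of parameters, $t$ has $(n+1)^L=\dim\cA$ different eigenvalues. There, every linear combination of the coefficients of $R$ has the same characteristic polynomial on $\cH$ as on $\cA$. By Lemma \ref{lem:dim}, this equality extends to all admissible parameters.
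\end{proof}

We can now prove the conjectures of \cite{NR} and \cite{FNR}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:C} with $0\leq M\leq N-1$. For arbitrary inhomogeneities, $t$ has an invariant subspace $V$ of dimension $d_M$ with the following properties. If $(\mu_-\nu_-)^2\notin q^{2\Z}$, one can take $V=\cH_{\leq M}$.
\begin{enumerate}[label=(\roman*)]
\item For each eigenvalue $\Lambda$ on $V$, there is a nonzero $Q\in\cP$ of degree at most $M$ with
\[
\Lambda(u)Q(u)=A(u)Q(u/q)+A(1/qu)Q(qu).
\]
For each eigenvalue $\Lambda$ on $\cH/V$, there is a nonzero $\wt Q\in\cP$ of degree at most $\wt M$ with
\[
\Lambda(u)\wt Q(u)=\wt A(u)\wt Q(u/q)+\wt A(1/qu)\wt Q(qu).
\]
\item Suppose that $\chi^2\neq q^{2k}$ for $-\wt M\leq k\leq M$, $k\neq0$. Then $Q$ and $\wt Q$ are unique up to a factor, and their degrees are $M$ and $\wt M$. They are the eigenvalues of monic operator-valued polynomials, whose coefficients are polynomials in those of $t$. The two equations hold as operator identities on $V$ and $\cH/V$.
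\item Suppose in addition that the inhomogeneities are admissible, and let $\Lambda\in\cE$. If the first equation has a regular solution of degree $M$, then $\Lambda$ is an eigenvalue on $V$. If the second one has a regular solution of degree $\wt M$, then $\Lambda$ is an eigenvalue on $\cH/V$.
\item If $\chi^2,(\mu_-\nu_-)^2\notin q^{2\Z}$ and the inhomogeneities are generic, the two equations have exactly $d_M$ and $d_{\wt M}$ monic regular solutions with $\Lambda\in\cE$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call the parameters \emph{good} if the inhomogeneities are admissible and Lemma \ref{lem:alt} and Propositions \ref{prop:t} and \ref{prop:generic} apply. Good parameters are dense among those satisfying \eqref{eq:C}.

For good parameters, Lemma \ref{lem:alt} gives each eigenvalue a solution of one of the two equations. Proposition \ref{prop:generic}(b) shows that it is the equation stated in (i), with $V=\cH_{\leq M}$. These solutions are regular by Proposition \ref{prop:generic}(c). Conversely, a regular solution belongs to an eigenvalue by Lemma \ref{lem:regular} and Proposition \ref{prop:spec}. By \eqref{eq:ind}, the eigenvalue determines the monic solution. With Proposition \ref{prop:generic}(a), this proves (iv).

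Now approximate arbitrary parameters by a sequence of good ones. Since the Grassmannian is compact, we may assume that $\cH_{\leq M}$ tends to a subspace $V$. It is invariant under $t$. The joint spectrum of commuting matrices is continuous, so each eigenvalue on $V$ or $\cH/V$ is a limit of eigenvalues on $\cH_{\leq M}$ or $\cH/\cH_{\leq M}$. A subsequence of the normalized solutions converges, and (i) follows.

Under the assumption of (ii), the coefficients $[q^k][\chi q^{-k}]$ in \eqref{eq:ind} are nonzero for $1\leq k\leq M$. So there is no solution of degree less than $M$, which gives uniqueness. Moreover, there is a unique monic operator-valued polynomial $\mathbf Q$ of degree $M$ with $\deg D_t\mathbf Q\leq L+1$. Its coefficients are found recursively as polynomials in those of $t$, and they are continuous in the parameters. For good parameters, $D_t\mathbf Q$ vanishes on a basis of eigenvectors of $\cH_{\leq M}$. In the limit it vanishes on $V$. The same argument applies to the quotient.

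For (iii), note that by \eqref{eq:R} a monic $Q$ of degree $M$ solves the first equation for some $\Lambda\in\cE$ if and only if it divides $\Pi_0^{-1}D_{\Lambda_0}Q$. This is a system of $M$ polynomial equations for the $M$ coefficients of $Q$. It has finitely many regular solutions, because each belongs to an eigenvalue and is determined by it. Regularity is an open condition, so regular solutions are isolated. An isolated zero of $M$ holomorphic functions of $M$ variables persists under small perturbations. Hence $Q$ is a limit of regular solutions along our sequence of good parameters. These belong to eigenvalues on $\cH_{\leq M}$, so $\Lambda$ is an eigenvalue on $V$. The second equation is treated in the same way.
\end{proof}

\begin{remark}
Parts (i)--(iii) apply to the homogeneous chain. We do not claim that all the polynomials in (i) are then regular, or that their zeros are simple. For a solution that is not regular, Proposition \ref{prop:spec} decides whether it gives an eigenvalue.
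\end{remark}

\section{A cyclic vector for the homogeneous chain}\label{sec:cyclic}
Throughout this section, all $\xi_j=1$ and
\begin{equation}\label{eq:nonres}
(\mu_-\nu_-)^2\notin q^{2\Z},\qquad \mu_-^2,\nu_-^2\notin\{q^{n-1},q^{n-3},\dots,q^{1-n}\}.
\end{equation}
We show that the lowest nested vector $\Omega=k_{(0,\dots,0)}$ generates $\cH$. The proof adapts the usual irreducibility argument for tensor products of evaluation modules \cite[\S3.3]{Mol} to the nested basis.

\begin{lemma}\label{lem:B}
For $m\geq1$, the spaces $\sB(u)\cH_{m-1}$, $u\in\C^\times$, span $\cH_m$.
\end{lemma}
\begin{proof}
We use induction on $L$, the case $L=0$ being empty. A prime again refers to the first $L-1$ sites. We have $\cH_m=\bigoplus_y\cH'_{m-y}\otimes k_y$, where the height in $k_y$ is the final height of the first factor. Let $Z$ be the span in question. We show by descending induction on $y$ that $Z$ contains each summand.

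We compute $U(u)=\cL_L(u)U'(u)\cL_L(u)$ in the nested bases. The right factor is given by Lemma \ref{lem:dyn}. The left factor is $\rho(u)\cL_L(1/u)^{-1}$. By \eqref{eq:detW}, it acts on each block of size two as a nonzero constant times the adjugate of $W(1/u)$. On the block with $\delta=-1$ and $y=0$ it acts as $[q^{(n+1)/2}u]$. For $f\in\cH'_{m-1-y}$ this gives
\begin{equation}\label{eq:Btri}
\sB(u)(f\otimes k_y)=W^y_{++}(u)\,\psi(u)\,\sB'(u)f\otimes k_y+\text{terms with $k_{y+1}$ or $k_{y+2}$},
\end{equation}
where $W^y_{++}$ and $\psi$ are nonzero Laurent polynomials. By the induction hypothesis on $L$, this settles the step for each $y<m$.

It remains to show that $\Omega'\otimes k_m\in Z$ when $m\leq n$. Put $y=m-1$. Since $\cH'_0$ is one-dimensional, $\mathsf A'(u)$ and $\mathsf D'(u)$ act on $\Omega'$ by scalars $\mathsf a(u)$ and $\mathsf d(u)$. By \eqref{eq:K2} and Lemma \ref{lem:dyn},
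\[
\mathsf d(u)=u[u/\mu_-][u/\nu_-][q^{\frac{n+1}2}u]^{2L-2}.
\]
For $f=\Omega'$, the only further term in \eqref{eq:Btri} is a nonzero constant times $\phi(u)\,\Omega'\otimes k_m$, where
\[
\phi(u)=\mathsf a(u)W^y_{++}(u)W^y_{-+}(1/u)-\mathsf d(u)W^y_{-+}(u)W^y_{++}(1/u).
\]
Let $u_*=q^{(n-1)/2-y}$. Then $W^y_{++}(u)$ is a nonzero constant times $[u/u_*]$. Moreover, $W^y_{-+}(u_*)=[q^{n-y}]\neq0$, and $\mathsf d(u_*)\neq0$ by \eqref{eq:nonres}.

If $u_*\neq1$, the first term of \eqref{eq:Btri} vanishes at $u_*$, while $\phi(u_*)\neq0$. If $u_*=1$, we use that $U'(1)$ is a scalar. Then $\sB'(1)=0$ and $\mathsf a(1)=\mathsf d(1)$. So the first term of \eqref{eq:Btri} vanishes to second order at $u=1$, while
\[
\frac{d\phi}{du}(1)=2\,\mathsf d(1)\,W^y_{-+}(1)\,\frac{dW^y_{++}}{du}(1)\neq0.
\]
In both cases $\Omega'\otimes k_m\in Z$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Consider the homogeneous chain. Assume \eqref{eq:nonres} and
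\[
\chi\neq\mu_-\nu_-(\mu_+\nu_+)^{\pm1}q^{2m+1-N}\qquad\text{for }0\leq m<N.
\]
Then $a\mapsto a\Omega$ is an isomorphism of $\cA$-modules $\cA\to\cH$. The operators $t(u)$ generate a maximal commutative subalgebra of $\operatorname{End}(\cH)$, and every joint eigenspace is one-dimensional.
\end{theorem}
\begin{proof}
For $0\leq m<N$, the scalar in \eqref{eq:raise} is not identically zero. By Lemma \ref{lem:B}, $\cH_{\leq m+1}$ is spanned by $\cH_{\leq m}$ and the spaces $t(u)\cH_m$. So the map $\cA\to\cH$ is surjective, and by Lemma \ref{lem:dim} it is bijective. A commutative algebra is its own commutant in its regular representation. The joint eigenspaces are the socles of the local factors of $\cA$. They are one-dimensional because a complete intersection is Gorenstein \cite[Corollary 21.19]{Eis}.
\end{proof}

\begin{remark}\label{rem:sym}
Two symmetries extend the range of the theorem, with a different cyclic vector.
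\begin{itemize}
\item Inverting both $\mu_-$ and $\nu_-$ does not change $t$. So the conclusions hold under the constraint \eqref{eq:C}, provided that \eqref{eq:nonres} holds and $\chi^2\notin q^{2\Z}$.
\item Inverting $\nu_\pm$ and $\theta_\pm$ replaces $\sK_\pm$ by $-\sigma^x\sK_\pm\sigma^x$. This conjugates $t$ by the map $w^k\mapsto w^{n-k}$ at every site.
\end{itemize}
\end{remark}

\begin{corollary}
Let $q>0$, $q\neq1$. The transfer matrix of the homogeneous chain has $(n+1)^L$ different eigenvalues in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The $\mu_\pm$ are real, the $\nu_\pm$ are purely imaginary, $|\theta_\pm|=1$, $\chi\neq\pm1$ and $\mu_-^2\notin\{q^{n-1},\dots,q^{1-n}\}$.
\item The boundary parameters are generic subject to \eqref{eq:C}, with $0\leq M\leq N-1$. Theorem \ref{thm:main} then gives exactly $d_M$ monic polynomials $Q$ and $d_{\wt M}$ monic polynomials $\wt Q$.
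\end{enumerate}
\end{corollary}
\begin{proof}
Give $H_n$ an inner product with $K^*=K$ and $E^*=F$. Under the reality conditions in (a), $\cL(u)$ and $\mathrm i\sK_\pm(u)$ are self-adjoint for real $u$. Hence $t(u)$ is self-adjoint, and $t$ is diagonalizable. In case (a), Theorem \ref{thm:cyclic} applies, since $(\mu_-\nu_-)^2$ and $\nu_-^2$ are negative, $\mu_-\nu_-(\mu_+\nu_+)^{\pm1}$ is real and $\chi$ is not.

For (b), simplicity is a Zariski open condition on the irreducible variety \eqref{eq:C}, so one example suffices. Take $\theta_\pm=1$, real $\mu_\pm$ and imaginary $\nu_\pm$, generic subject to $\mu_-\nu_-\mu_+\nu_+=q^{N-1-2M}$. Then $t$ is diagonalizable, and Theorem \ref{thm:cyclic} applies after the second symmetry of Remark \ref{rem:sym}.
\end{proof}

In terms of \eqref{eq:H}, the condition $\chi\neq\pm1$ in (a) says that the transverse components of the two boundary fields are not collinear.

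\section{Application: the spectrum of the open exclusion process}
In the open asymmetric simple exclusion process on $L$ sites, particles jump to the right at rate $1$ and to the left at rate $\tau\in(0,1)$. At the first site they enter and leave at rates $\alpha,\gamma>0$. At the last site they leave and enter at rates $\beta,\delta>0$. Let $\mathbb M_\zeta$ be the transition matrix in which the off-diagonal entries $\alpha$ and $\gamma$ are replaced by $\zeta\alpha$ and $\gamma/\zeta$. It governs the generating function of the current, and $\mathbb M_1$ is the generator of the process.

The well-known map to the XXZ chain (see e.g.\ \cite{dGE05}) takes the following form in our notation. Let $a,c$ be the roots of $\alpha\kappa^2-(1-\tau-\alpha+\gamma)\kappa-\gamma=0$, and define $b,d$ in the same way from $\beta,\delta$. Take the homogeneous chain with
\[
n=1,\qquad q=\sqrt\tau,\qquad (\mu_-^2,\nu_-^2,\mu_+^2,\nu_+^2)=(-a,-c,-b,-d),\qquad \chi=\mu_-\nu_-\mu_+\nu_+q^{L-1}/\zeta .
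\]
Identify an occupied site with $1\in H_1$ and an empty site with $w$. Comparison with \eqref{eq:H} shows that a diagonal matrix conjugates $\mathbb M_\zeta$ to
\begin{equation}\label{eq:asep}
-\frac{1-\tau}4\,\frac{d}{du}\frac{t(u)}{\wt A(u)}\bigg|_{u=1}.
\end{equation}
The constraint \eqref{eq:C} becomes $\zeta=\tau^{\wt M}$.

\begin{corollary}
Let $\zeta=\tau^k$ with $0\leq k\leq L-1$. Counted with multiplicity, $\sum_{m\leq k}\binom Lm$ eigenvalues of $\mathbb M_\zeta$ arise through \eqref{eq:asep} from solutions of the second T-Q equation of degree at most $k$. All others arise from solutions of the first equation of degree at most $L-1-k$. The degrees are exact if $abcd\notin\tau^\Z$. In particular, all $2^L-1$ nonzero eigenvalues of the generator arise from the first equation.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $\wt M=k$, and note that $\chi^2=abcd\,\tau^{L-1-2k}$. For $k=0$ the quotient is one-dimensional, with eigenvalue $\Lambda(u)=\wt A(u)+\wt A(1/qu)$. The second term vanishes to order $2L+1$ at $u=1$, so \eqref{eq:asep} gives the eigenvalue zero.
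\end{proof}

For $k=0$, the Bethe equations in the variables $u_j^2$ are those of de Gier and Essler \cite[(2.3)]{dGE08}. For general $k$, Bethe equations at these values of $\zeta$ were obtained by the coordinate Bethe ansatz in \cite{Sim}.

\end{document}
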